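\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A short proof that the product of two Kochergin flows with different exponents is not standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanigowski and Wei proved that, for rotation numbers in a set of full measure, the product of two Kochergin flows with different exponents is not standard. We give a short proof of their theorem, under a weaker Diophantine condition. It rests on one elementary estimate for Birkhoff sums, obtained by convexity, and on a section of the product flow at every point of which this estimate holds.
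\end{abstract}

\section{Introduction}

An ergodic system is \emph{standard}\footnote{Such systems are also called zero entropy loosely Bernoulli, or loosely Kronecker.} if it is Kakutani equivalent to an irrational rotation or, in continuous time, to an irrational linear flow. Katok \cite{K} and Feldman \cite{F} described this property in terms of matchings of orbits, and constructed the first zero entropy systems that lack it. Ratner found a natural example: the horocycle flow is standard \cite{R1}, while its Cartesian square is not \cite{R2}.

Kanigowski and Wei \cite{KW} obtained examples in dimension $4$ from Kochergin flows \cite{Ko}, which model area preserving flows on $\T^2$ with a degenerate fixed point. A Kochergin flow $\cT^{\alpha,\gamma}$ is a special flow over the rotation by $\alpha$ whose roof has one singularity, of type $|x|^{\gamma}$ with $-1<\gamma<0$ (see Section \ref{flows}). The purpose of this paper is to give a simpler proof of their result.

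\begin{tw}[\cite{KW}]\label{main}
There is a set $\mathscr D\subset\T$ of full measure such that $\cT^{\alpha_1,\gamma_1}\times\cT^{\alpha_2,\gamma_2}$ is not standard whenever $\alpha_1,\alpha_2\in\mathscr D$ and $\gamma_1,\gamma_2\in(-1,0)$ are distinct.
\end{tw}

The proof in \cite{KW} works with the time one map and passes through three nested reductions. Its estimates rely on Denjoy--Koksma inequalities from \cite{FFK} and on a lower bound for Birkhoff sums from \cite{Ka}. Wei \cite{W} developed the same method into bounds for Ratner's Kakutani invariant, which give Theorem \ref{main} again.

We keep the underlying mechanism of \cite{KW}, which has its origin in \cite{R2}: matched pairs of points are sorted by the dyadic size of their distance, and the shears in the two factors are compared at two time scales. The simplification has three sources.
\begin{itemize}
\item All estimates for Birkhoff sums are replaced by Lemma \ref{shear}. It is proved from scratch, without continued fractions or the Denjoy--Koksma inequality. The use of convexity to produce shear is classical for these flows, see \cite{Ko}, \cite{FFK}.
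\item We induce on a section that lies over the good sets of this lemma. Every point of every orbit is then good and the cusp is never seen, so there are no bad times to discard. We also count steps of the rotations instead of flow time, which removes the need for pointwise comparisons between the two.
\item The covering argument is replaced by the choice of a single matched pair, after which pairs of the same size are frequent at all time scales. This choice is the rising sun argument of F.~Riesz, known in dynamics as the Pliss lemma.
\end{itemize}
Apart from textbook facts, the only result we quote is the invariance of standardness under a change of section.

\paragraph{Plan of the paper.} Section \ref{defs} contains the definitions, the statement of Lemma \ref{shear} and the construction of the section. In Section \ref{sec:thm} we deduce the theorem from Proposition \ref{close}, which says that well matched orbits must come very close to each other. The proposition is proved in Section \ref{sec:prop}, and Lemma \ref{shear} in the Appendix.

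\section{Basic definitions}\label{defs}

We write $\lambda$ for Lebesgue measure on $\T=\R/\Z$, $\|x\|$ for the distance from $x\in\T$ to $0$, and $|S|$ for the cardinality of a finite set $S$.

\subsection{Standardness}

Let $T$ be an automorphism of a Lebesgue probability space and let $\cP$ be a finite measurable partition. A \emph{$(\cP,R)$-matching} of two points $z,z'$ is a sequence of pairs $(i_r,i'_r)$ of integers in $[0,R)$, strictly increasing in both coordinates, such that $T^{i_r}z$ and $T^{i'_r}z'$ lie in the same atom of $\cP$ for every $r$.

\begin{df}\label{std}
An ergodic automorphism of zero entropy is \emph{standard} if for every $\cP$, every $\eta>0$ and all large $R$ there is a set of measure greater than $1-\eta$, any two points of which have a $(\cP,R)$-matching with at least $(1-\eta)R$ pairs. A flow is \emph{standard} if it is isomorphic to a special flow over a standard automorphism.
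\end{df}

Standardness is an invariant of Kakutani equivalence. We use this in the following form.

\begin{tw}[\cite{F}, \cite{K}, \cite{ORW}]\label{inv}
If a standard flow is isomorphic to a special flow over an automorphism $Q$ of a probability space, then the map induced by $Q$ on any set of positive measure is standard.
\end{tw}

\subsection{Special flows}

Let $T$ be an automorphism of $(X,\mu)$ and let $f>0$ be integrable. Put $f^{(n)}=\sum_{0\le k<n}f\circ T^k$. The special flow over $T$ with roof $f$ acts on $X^f=\{(x,v):0\le v<f(x)\}$. For $t\ge0$ it is given by
\[
T^f_t(x,v)=\big(T^nx,\ v+t-f^{(n)}(x)\big),\quad\text{where } f^{(n)}(x)\le v+t<f^{(n+1)}(x).
\]
It preserves the normalized product of $\mu$ and Lebesgue measure.

\subsection{Flows under consideration}\label{flows}

A \emph{Kochergin flow} $\cT^{\alpha,\gamma}$ is a special flow over an irrational rotation $x\mapsto x+\alpha$ with a positive roof $f\in C^2(\T\setminus\{0\})$ such that, for some $A_+,A_->0$,
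\[
\frac{d^p}{dx^p}\,f(\pm x)\sim A_\pm\frac{d^p}{dx^p}\,x^\gamma\qquad\text{as }x\to0^+,\quad p=0,1,2.
\]
Put $\sigma=1+|\gamma|\in(1,2)$. All we need to know about $f$ is that it is integrable, that $\inf f>0$, and that for some $C>0$ and all $x\neq0$
\begin{equation}\label{roof}
|f'(x)|\le C\|x\|^{-\sigma},\qquad f''(x)\ge C^{-1}\|x\|^{-\sigma-1}-C.
\end{equation}

For $\e>0$ let $\mathscr D_\e$ be the set of irrational $\alpha$ with $\|k\alpha\|\ge k^{-1-\e}$ for all but finitely many $k\in\N$. If $\alpha\in\mathscr D_\e$, then for all large real $L$
\begin{equation}\label{sep}
\|k\alpha\|\ge L^{-1-\e}\qquad\text{whenever }0<|k|\le L.
\end{equation}
By the Borel--Cantelli lemma, the set $\mathscr D=\bigcap_{\e>0}\mathscr D_\e=\bigcap_{p\in\N}\mathscr D_{1/p}$ of numbers of Roth type has full measure. Theorem \ref{main} is therefore contained in the next statement.

\begin{tw}\label{main2}
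For any distinct $\gamma_1,\gamma_2\in(-1,0)$ there is $\e>0$ such that $\cT^{\alpha_1,\gamma_1}\times\cT^{\alpha_2,\gamma_2}$ is not standard whenever $\alpha_1,\alpha_2\in\mathscr D_\e$.
\end{tw}

\begin{uw}
Let $q_n$ be the denominators of $\alpha$. Since $\|k\alpha\|>1/(2q_{n+1})$ for $q_n\le k<q_{n+1}$, we have $\alpha\in\mathscr D_\e$ as soon as $q_{n+1}=O(q_n^{1+\xi})$ for some $\xi<\e$. Hence $\mathscr D$ contains the set used in \cite{KW}, which is defined by $q_{n+1}=O(q_n\log q_n\log^2n)$. We also obtain the extension to $q_{n+1}=O(q_n^{1+\xi})$ expected in \cite[Remark 2.4]{KW}, with $\xi$ depending on the exponents. As in \cite{KW} and \cite{W}, the case $\gamma_1=\gamma_2$ is not covered.
\end{uw}

Let $\sigma_i=1+|\gamma_i|$ and $\sigma_*=\min(\sigma_1,\sigma_2)$. Fix numbers $1/\sigma_*<\theta_1<\theta_2<1$. We prove Theorem \ref{main2} with any $\e\in(0,1/10)$ so small that
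\begin{equation}\label{eps}
(1+\e)\theta_2<1,\qquad(\sigma_*-6\e)\theta_1>1,\qquad 26\e<|\sigma_1-\sigma_2|(\theta_2-\theta_1).
\end{equation}
From now on we fix such an $\e$, the rotation numbers $\alpha_1,\alpha_2\in\mathscr D_\e$ and the roofs $f_1,f_2$.

\subsection{Shear estimate}

Consider a Kochergin flow with roof $f$ and $\alpha\in\mathscr D_\e$. We call an integer $n\in[0,L]$ \emph{$L$-regular} for $x\in\T$ if
\begin{equation}\label{reg}
|a|L^{\sigma-6\e}\le|f^{(n)}(x+a)-f^{(n)}(x)|\le|a|L^{\sigma+6\e}\quad\text{for all }|a|\le L^{-1-\e}.
\end{equation}

\begin{lm}\label{shear}
There are a set $G\subset\T$ of positive measure and a number $L_0$ such that, for every $x\in G$ and every real $L\ge L_0$, at most $L^{1-\e/3}$ integers in $[0,L]$ fail to be $L$-regular for $x$.
\end{lm}

The proof is in the Appendix. Let $G_1,G_2$ be the sets that the lemma gives for our two flows.

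\subsection{Choice of the section}

Identify $(x,p)\in\T\times\T^{f_2}$ with the point $((x,0),p)$ of $\T^{f_1}\times\T^{f_2}$. This represents the product flow as the special flow with roof $f_1(x)$ over the automorphism $Q(x,p)=(x+\alpha_1,T^{f_2}_{f_1(x)}p)$. Put $c=\min(\inf f_1,\inf f_2)>0$, and let $P$ be the map induced by $Q$ on
\[
\Sigma=G_1\times G_2\times[0,c)\subset\T\times\T^{f_2}.
\]
It preserves the normalized Lebesgue measure $\nu$ on $\Sigma$. We discard the null set on which some iterate of $P$ is undefined.

Let $z=(x,y,v)\in\Sigma$ and $k\ge0$. Denote by $t=t(z,k)$ the time of the $k$-th return of $z$ to $\Sigma$ under the flow. Let $n=n(z,k)$ and $m=m(z,k)$ be the numbers of steps made by the two rotations during this time. Then
\[
P^kz=(x+n\alpha_1,\ y+m\alpha_2,\ \tilde v),\qquad t=f_1^{(n)}(x)=f_2^{(m)}(y)+\tilde v-v
\]
for some $\tilde v\in[0,c)$. In particular
\begin{equation}\label{link}
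\big|f_1^{(n(z,k))}(x)-f_2^{(m(z,k))}(y)\big|<c.
\end{equation}
For $k=1$ we have $t\ge c$, so $1\le n\le t/c$ and $1\le m\le t/c+1$. Moreover, $t(\cdot,1)$ is integrable by Kac's formula. Thus $n(z,k)$ and $m(z,k)$ are Birkhoff sums over $P$ of integrable functions with positive integer values. We set
\[
\ell(z,k)=n(z,k)+m(z,k).
\]
Finally, let $\cP_J$ be the partition of $\Sigma$ according to the dyadic square of side $2^{-J}$ that contains $(x,y)$.

\section{Proof of Theorem \ref{main2}}\label{sec:thm}

The theorem is a consequence of the following proposition, whose proof occupies the next section.

\begin{pr}\label{close}
For every $\kappa>0$ there is $J\in\N$ with the following property. Let $z=(x,y,v)$ and $z'=(x',y',v')$ be points of $\Sigma$, and let $R,N\in\N$ satisfy $\ell(z,R)+\ell(z',R)\le N$. If $z$ and $z'$ have a $(\cP_J,R)$-matching under $P$ with at least $\kappa N$ pairs, then
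\begin{equation}\label{near}
\|x'-x+k\alpha_1\|<N^{-1-\e}\qquad\text{for some integer }k\text{ with }|k|\le N.
\end{equation}
\end{pr}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the product flow is standard. Then so is $P$, by Theorem \ref{inv}. Choose an integer $K\ge\int\ell(z,1)\,d\nu$, and let $J$ correspond to $\kappa=1/(16K)$. For large $R$, Definition \ref{std} gives a set $A\subset\Sigma$ with $\nu(A)>1/2$, any two points of which have a $(\cP_J,R)$-matching with at least $R/2$ pairs. Since $\int\ell(z,R)\,d\nu\le KR$, Markov's inequality shows that
\[
A'=\{z\in A:\ell(z,R)\le4KR\}
\]
has measure greater than $1/4$.

Fix $z\in A'$ and put $N=8KR$, so that $R/2=\kappa N$. By Proposition \ref{close}, every $z'\in A'$ satisfies \eqref{near}. This confines $x'$ to a subset of $\T$ of measure at most $6N^{-\e}$. Hence $1/4<\nu(A')\le6N^{-\e}/\lambda(G_1)$, which is false for large $R$.
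\end{proof}

\section{Proof of Proposition \ref{close}}\label{sec:prop}

\paragraph{Sketch of the proof.} We find a matched pair, with horizontal displacement $(a,b)$, which is followed by many matched pairs whose displacement has the same size. For a long time the Diophantine condition forces all of them to have displacement exactly $(a,b)$. By \eqref{link}, the shears in the two factors must then agree. After about $L$ steps these shears are roughly $|a|L^{\sigma_1}$ and $|b|L^{\sigma_2}$, and they cannot agree for two very different values of $L$.

\begin{proof}[Proof of Proposition \ref{close}]
Choose $J>1/\e$ so large that $\sum_{j\ge J}2/j^2<\kappa$ and that, for all $j\ge J$ and $L\in\{2^{\theta_1j},2^{\theta_2j}\}$, both \eqref{sep} and Lemma \ref{shear} apply to the two flows, and
\begin{equation}\label{large}
2^{1-j}<L^{-1-\e},\qquad L/j^2>2L^{1-\e/3},\qquad 2^{-j-1}L^{\sigma_*-6\e}>4c.
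\end{equation}
This is possible by \eqref{eps}.

Let $(i_r,i'_r)$ be a matching as in the statement, and suppose that \eqref{near} fails. Put
\[
n_r=n(z,i_r),\quad m_r=m(z,i_r),\quad n'_r=n(z',i'_r),\quad m'_r=m(z',i'_r).
\]
These four sequences are strictly increasing, and their sum $s_r$ lies in $[0,N)$. Define the displacements $a_r,b_r\in[-\frac12,\frac12)$ by
\[
a_r\equiv x'-x+(n'_r-n_r)\alpha_1,\qquad b_r\equiv y'-y+(m'_r-m_r)\alpha_2\pmod 1,
\]
and let $\delta_r=\max(|a_r|,|b_r|)$. Matched points share an atom of $\cP_J$, and \eqref{near} fails, so
\[
N^{-1-\e}\le\delta_r\le2^{-J}.
\]

\emph{Step 1: choice of one matched pair.} The sets
\[
S_j=\{s_r:2^{-j-1}<\delta_r\le2^{-j}\},\qquad j\ge J,
\]
have at least $\kappa N$ elements in total. So we can fix $j\ge J$ with $|S_j|>2N/j^2$. Let $s_*$ minimize
\[
\phi(s)=|S_j\cap[0,s)|-s/j^2
\]
over the integers $0\le s\le2N$. Since $\phi(0)=0$ and $\phi(s)>0$ for $N\le s\le 2N$, we have $s_*<N$. The inequality $\phi(s_*+\lceil L\rceil)\ge\phi(s_*)$ now gives
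\begin{equation}\label{dense}
|S_j\cap[s_*,s_*+L)|\ge L/j^2\qquad\text{for all real }L\in[1,N].
\end{equation}
Taking $L=1$ shows that $s_*\in S_j$, say $s_*=s_w$. Write
\[
a=a_w,\qquad b=b_w,\qquad\bar x=x+n_w\alpha_1,\qquad\bar y=y+m_w\alpha_2.
\]
The points $P^{i_w}z$ and $P^{i'_w}z'$ of $\Sigma$ lie over $(\bar x,\bar y)$ and $(\bar x+a,\bar y+b)$ respectively. In particular $\bar x\in G_1$ and $\bar y\in G_2$.

\medskip
\emph{Step 2: the two shears agree.} Let $\theta\in\{\theta_1,\theta_2\}$ and $L=2^{\theta j}$. As $2^j\le1/\delta_w\le N^{1+\e}$, we have $L\le N$ by \eqref{eps}. Consider any $r$ with $s_r\in S_j\cap[s_w,s_w+L)$. The increments
\[
n=n_r-n_w,\quad m=m_r-m_w,\quad n'=n'_r-n'_w,\quad m'=m'_r-m'_w
\]
are nonnegative and their sum is less than $L$. By \eqref{large},
\[
\|(n'-n)\alpha_1\|\le|a_r|+|a_w|\le2^{1-j}<L^{-1-\e},
\]
so \eqref{sep} forces $n'=n$. In the same way $m'=m$. Now apply \eqref{link} to $P^{i_w}z$ with $k=i_r-i_w$ and to $P^{i'_w}z'$ with $k=i'_r-i'_w$, and subtract. For the shears
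\[
\Delta_1=f_1^{(n)}(\bar x+a)-f_1^{(n)}(\bar x),\qquad\Delta_2=f_2^{(m)}(\bar y+b)-f_2^{(m)}(\bar y)
\]
we obtain
\begin{equation}\label{agree}
|\Delta_1-\Delta_2|<2c.
\end{equation}

\emph{Step 3: comparison of two scales.} By \eqref{dense} and \eqref{large}, Step 2 applies to more than $2L^{1-\e/3}$ indices $r$. Different indices give different values of $n$ and different values of $m$. By Lemma \ref{shear} we can therefore choose $r$ so that $n$ is $L$-regular for $\bar x$ in the first flow and $m$ is $L$-regular for $\bar y$ in the second. Since $|a|,|b|\le2^{-j}<L^{-1-\e}$, this gives
\[
|a|L^{\sigma_1-6\e}\le|\Delta_1|\le|a|L^{\sigma_1+6\e},\qquad|b|L^{\sigma_2-6\e}\le|\Delta_2|\le|b|L^{\sigma_2+6\e}.
\]
As $\max(|a|,|b|)>2^{-j-1}$, the larger of $|\Delta_1|,|\Delta_2|$ exceeds $4c$, by \eqref{large}. Then \eqref{agree} shows that both are nonzero and that $\frac12\le|\Delta_1/\Delta_2|\le2$. Hence $a,b\ne0$, and taking logarithms yields
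\[
\Big|\log_2|b/a|-(\sigma_1-\sigma_2)\theta j\Big|\le12\e\theta j+1\le13\e j.
\]
This holds for $\theta=\theta_1$ and for $\theta=\theta_2$, with the same $a$, $b$ and $j$. Therefore $|\sigma_1-\sigma_2|(\theta_2-\theta_1)\le26\e$, contrary to \eqref{eps}.
\end{proof}

\section{Appendix: proof of Lemma \ref{shear}}

Let $n$ be large, and put $F=f^{(n)}$ and $h=n^{-1-\e}$. The singular points $-k\alpha$, $0\le k<n$, of $F$ cut $\T$ into $n$ open arcs. We first show that $F$ is strongly convex on each of them.

By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le n$ and $|q\alpha-p|<1/n$. Here $q\to\infty$ with $n$, so $\alpha\in\mathscr D_\e$ gives $q\ge n^{1/(1+\e)}$. For $0\le k<q$ the point $k\alpha$ is within $1/q$ of $kp/q$, and the points $kp/q$ run through all multiples of $1/q$ in $\T$. Thus for every $u\in\T$ there is $0\le k<n$ with $\|u+k\alpha\|\le2/q\le n^{\e-1}$. By \eqref{roof}, and since $1<\sigma<2$,
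\[
F''\ge C^{-1}n^{(1-\e)(\sigma+1)}-Cn\ge n^{\sigma+1-3\e}
\]
on every arc. Consequently, the part of an arc where $|F'|\le n^{\sigma-4\e}$ is an interval, possibly empty, of length at most $2h$.

Let $E_n$ be the set of points within distance $2h$ of one of these $n$ intervals or of one of the $n$ singular points. Then
\[
\lambda(E_n)\le10nh=10n^{-\e}.
\]
Suppose that $x\notin E_n$ and $\|u-x\|\le h$. Then $|F'(u)|>n^{\sigma-4\e}$. Moreover, the points $u+k\alpha$, $0\le k<n$, are at distance at least $h$ from $0$ and, by \eqref{sep}, from one another. So \eqref{roof} gives
\[
|F'(u)|\le2C\sum_{k\ge1}(kh)^{-\sigma}\le n^{\sigma+2\e}.
\]
By the mean value theorem, there is thus $n_0$ such that for $n\ge n_0$, $x\notin E_n$ and $|a|\le n^{-1-\e}$,
\begin{equation}\label{mvt}
|a|n^{\sigma-4\e}\le|f^{(n)}(x+a)-f^{(n)}(x)|\le|a|n^{\sigma+2\e}.
\end{equation}

The function $W=\sum_{n\ge n_0}n^{\e/2-1}\mathbf 1_{E_n}$ has integral at most $10\sum_n n^{-1-\e/2}<\infty$. Choose $M$ such that $G=\{W\le M\}$ has positive measure. A point $x\in G$ belongs to $E_n$ for at most $ML^{1-\e/2}$ integers $n\in[n_0,L]$. If $L^{1-\e}\ge n_0$, then every other integer $n\in[L^{1-\e},L]$ satisfies \eqref{reg}, by \eqref{mvt} and the inequality $(1-\e)(\sigma-4\e)\ge\sigma-6\e$. So the number of integers in $[0,L]$ that are not $L$-regular for $x$ is at most
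\[
1+L^{1-\e}+ML^{1-\e/2},
\]
which is less than $L^{1-\e/3}$ for large $L$. \qed

\end{document}
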